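\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\p}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\n}{\nabla}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Compactness and degree on orbifolds]{Sharp compactness and degree for prescribed scalar curvature on orbifolds}
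\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a $4$-orbifold with isolated singularities, we characterize the functions near which the prescribed scalar curvature problem is compact, and we compute the Leray-Schauder degree. For constant scalar curvature, we obtain a compactness theorem and a degree formula in dimensions $4\leq n\leq 24$. We also prove that, for large $k$, the compactification of LeBrun's negative-mass metric on $\mathcal{O}(-k)$ is not conformal to any metric of constant scalar curvature.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We first fix the class of spaces under consideration.

\begin{definition}
A Riemannian orbifold $(M^n,g)$ is a connected space which is a smooth Riemannian manifold outside a finite set $\Sigma$. Each $q\in\Sigma$ has a neighborhood isometric to $B/\Gamma_q$, where $\Gamma_q\subset\mathrm{O}(n)$ is a nontrivial finite group acting freely on $\RR^n\setminus\{0\}$, and $B$ is a ball with a smooth invariant metric. Regularity and local computations always refer to the lift to $B$. At a smooth point $x$, we put $\Gamma_x=\{e\}$.
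\end{definition}

Throughout, $M$ is compact and the operator $\cL_g=-\Delta_g+c(n)R_g$, $c(n)=\frac{n-2}{4(n-1)}$, is positive. We consider positive solutions of
\begin{align}
\label{eq}
\cL_g u=Ku^p,\qquad 1<p\leq p_*=\frac{n+2}{n-2}.
\end{align}
For $p=p_*$, the metric $u^{4/(n-2)}g$ has scalar curvature $K/c(n)$. We always assume that $K>0$ and that
\begin{align}
\label{standing}
\text{either $n=4$ and $K\in C^2(M)$,\quad or $5\leq n\leq 24$ and $K$ is constant.}
\end{align}

\begin{definition}
\label{d:matrix}
Let $\cZ$ be the set of $x\in M$ such that $dK(x)=0$ and the Weyl tensor satisfies
\begin{align}
\label{weyl}
\n^lW(x)=0\quad\text{for } 0\leq l\leq (n-6)/2.
\end{align}
Let $\psi_x$ be the Green's function of $\cL_g$ with leading term $\dist(x,\cdot)^{2-n}$. For $x\in\cZ$, let $m(x)$ be the mass of the scalar-flat asymptotically locally Euclidean (ALE) metric $\hat g_x=\psi_x^{4/(n-2)}g$. As in \cite{JV}, this is the limit of $Vol(S^{n-1})^{-1}\int(\p_i\hat g_{ij}-\p_j\hat g_{ii})\,d\s^j$ over large spheres in the universal cover of the end. For a nonempty finite set $S\subset\cZ$, define a symmetric matrix $\cM(S)$ by
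\begin{align}
\label{matrix}
\cM_{xx}=m(x)+\frac{\Delta_gK(x)}{2K(x)},\qquad
\cM_{xy}=4(n-1)\sqrt{\psi_x(y)\psi_y(x)}\quad (x\neq y),
\end{align}
and let $\mu(S)$ be its largest eigenvalue.
\end{definition}

Note that \eqref{weyl} is vacuous for $n\leq5$, and that $dK$ vanishes at every singular point. Replacing $g$ by $f^{4/(n-2)}g$ divides $\cM_{xy}$ by $f(x)f(y)$. So the sign of $\mu(S)$ is a conformal invariant, and so is the following condition.

\begin{condition}
\label{cond}
$\mu(S)\neq0$ for every nonempty finite set $S\subset\cZ$.
\end{condition}

\subsection{Compactness results}
The blow-up approach to compactness goes back to Schoen \cite{Schoen}. For the Yamabe problem on manifolds, it was carried out through dimension $24$ by Khuri-Marques-Schoen \cite{KMS}; see also \cite{LiZhu,Marques}. For variable $K$ on $4$-manifolds, a matrix of the type \eqref{matrix} appears in the existence theorem of Ben Ayed-Chen-Chtioui-Hammami \cite{BCCH}. On $S^4$, Y.\,Y.~Li used it to find the optimal compactness condition and the degree \cite{Li}. The orbifold case was taken up by Ju-Viaclovsky \cite{JV} in dimension $4$, under hypotheses on the diagonal entries $\cM_{xx}$. Our first result is the following.

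\begin{theorem}
\label{t:compact}
Assume \eqref{standing} and Condition \ref{cond}, and let $0<\gamma<1$. There is a constant $C$ such that
\begin{align}
\label{est}
1/C\leq u\leq C,\qquad \|u\|_{C^{2,\gamma}(M)}\leq C
\end{align}
for every solution of \eqref{eq} with $p=p_*$. If $n=4$, one constant works for all functions in a $C^2$-neighborhood of $K$.
\end{theorem}

This is proved in Sections \ref{s:mass}--\ref{s:set}. The bound $n\leq24$ cannot be raised, even if $\Sigma=\emptyset$, by the examples in \cite{Brendle,BM}. In dimension $4$, the hypothesis is also optimal.

\begin{theorem}
\label{t:sharp}
Let $n=4$, and suppose $\mu(S)=0$ for some finite $S\subset\cZ$. Among the positive $C^2$ functions with the same $2$-jet as $K$ along $S$, those for which \eqref{eq} with $p=3$ has an unbounded set of solutions form a residual set. Consequently, Condition \ref{cond} holds if and only if the set of solutions is compact for every function in some $C^2$-neighborhood of $K$.
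\end{theorem}

\begin{remark}
\label{r:JV}
Theorem 1.11 of \cite{JV} has two parts. The second gives compactness and existence when all $\cM_{xx}$ are positive. Since $\mu(S)\geq\cM_{xx}$ for $x\in S$, this is a case of Condition \ref{cond}. The first part asserts compactness when the $\cM_{xx}$ are merely bounded away from zero, and it needs a correction. Its proof identifies the limit of a blowing-up sequence with a single Green's function, but there may be several blow-up points, as Li had observed on $S^4$.

For a counterexample, let $M=S^4/\Gamma$, with $\Gamma$ trivial or fixing only the poles $q_\pm=\{x_5=\pm1\}$, and let $K_t=1+tx_5^2$, $t>0$. At the poles, $\cM_{xx}=-4t/(1+t)$ and $\cM_{q_+q_-}=3$. On the equator, $\cM_{xx}\geq t$. So every function $C^2$-close to $K_3$, with the same $2$-jets at the poles, satisfies the hypothesis of \cite{JV}. But $\mu(\{q_+,q_-\})=0$, so most of these functions have an unbounded set of solutions.
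\end{remark}

\subsection{Degree and existence results}
Define a compact operator on $C^0(M)$ by $T_{p,K}(u)=\cL_g^{-1}(Ku_+^p)$, and let $\Omega_\Lambda=\{\Lambda^{-1}<\|u\|_{C^0}<\Lambda\}$. Under Condition \ref{cond}, the Leray-Schauder degree
\begin{align}
\deg(g,K)=\deg(I-T_{p_*,K},\Omega_\Lambda,0)
\end{align}
is independent of large $\Lambda$ and is conformally invariant. It was asked in \cite[Remark 1.12]{JV} whether the degree can be shown to be nonzero when some $\cM_{xx}$ is negative. Our next result computes it. Let
\begin{align}
Z=\{x\in\cZ\ |\ \cM_{xx}<0\}.
\end{align}
For $x\in Z\setminus\Sigma$, let $\iota(x)$ be the number of positive eigenvalues of $\n^2K(x)$. For $x\in\Sigma$, let $\iota(x)=0$. Put $\iota(S)=\sum_{x\in S}\iota(x)$.

\begin{theorem}
\label{t:degree}
Assume \eqref{standing} and Condition \ref{cond}, and suppose that $Z\setminus\Sigma$ consists of finitely many nondegenerate critical points of $K$. Then
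\begin{align}
\label{formula}
\deg(g,K)=-1-\sum_{\substack{\emptyset\neq S\subset Z\\ \mu(S)<0}}(-1)^{|S|+\iota(S)}.
\end{align}
If this number is not zero, then \eqref{eq} has a solution with $p=p_*$.
\end{theorem}

For constant $K$, the set $Z\setminus\Sigma$ is empty by the positive mass theorem. For $n=4$, the hypotheses hold for a dense set of $K$ (Lemma \ref{l:wall}) and the degree is locally constant, so \eqref{formula} determines it whenever Condition \ref{cond} holds. For the functions in Remark \ref{r:JV}, the degree is $1$ if $0<t<3$ and $0$ if $t>3$.

Theorems \ref{t:sharp} and \ref{t:degree} are proved in Section \ref{s:degree}. Like \cite{Li}, we count the subcritical solutions which escape to infinity. We do this without a finite-dimensional reduction, by deforming the Green's operator until the bubbles no longer interact.

\subsection{The orbifold Yamabe problem}
A principal submatrix of a negative definite matrix is negative definite. So for constant $K$,
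\begin{align}
\cK=\{S\subset\Sigma\cap\cZ\ |\ \mu(S)<0\}
\end{align}
is a simplicial complex, possibly empty. The above theorems and the positive mass theorem (Theorem \ref{t:PMT}) give the following.

\begin{corollary}
\label{c:yamabe}
Let $4\leq n\leq24$, and suppose $(M,g)$ is not conformal to the round sphere. If $\mu(S)\neq0$ for all nonempty $S\subset\Sigma\cap\cZ$, then the set of unit volume constant scalar curvature metrics in $[g]$ is compact, and the degree is $\chi(\cK)-1$. In particular, such a metric exists if $\chi(\cK)\neq1$.
\end{corollary}

\begin{remark}
Earlier existence results were obtained by minimization \cite{Akutagawa,Via,JV}, and by a min-max argument of Freguglia-Malchiodi-Malizia \cite{FMM} when $n=4$, there are at least two singular points, and all groups are $\ZZ/2\ZZ$. The latter theorem needs no condition on $\mu$ and allows conical metrics, so it is not contained in ours. Some condition on $\mu$ is needed for compactness, as $S^n/\Gamma$ shows. We do not know whether these quotients are the only smooth orbifold conformal classes with $n\leq24$ for which compactness fails.
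\end{remark}

\subsection{LeBrun metrics}
In this subsection $n=4$. LeBrun's scalar-flat K\"ahler ALE metric on $X_k=\mathcal{O}_{\mathbb{P}^1}(-k)$ is
\begin{align}
\label{gk}
g_k=\frac{1+s^2}{k+s^2}ds^2+(1+s^2)(\s_1^2+\s_2^2)+\frac{s^2(k+s^2)}{1+s^2}\s_3^2,
\end{align}
where $\{\s_i\}$ is the standard left-invariant coframe on $S^3$ \cite{LeB88}. The metric $\check g_k=(k+s^2)^{-2}g_k$ extends to a compact orbifold $\check X_k$. For $k\geq2$ it has one singular point, of mass $-2(k-2)$.

For $k\geq3$, Corollary \ref{c:yamabe} gives degree $0$, which does not decide existence. Viaclovsky showed that $[\check g_k]$ contains no $\mathrm{SU}(2)$-invariant metric of constant scalar curvature, and asked whether it contains a non-symmetric one \cite{Via}; the question is raised again in \cite[Remark 1.19]{JV}. We answer it for all but finitely many $k$.

\begin{theorem}
\label{t:lebrun}
(1) For $k\geq3$, no constant scalar curvature metric in $[\check g_k]$ is invariant under the circle which rotates the fibers of $X_k$.

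\noindent
(2) There is an integer $k_0$ such that, for $k\geq k_0$, the class $[\check g_k]$ contains no constant scalar curvature metric. For such $k$, equation \eqref{eq} with $p=3$ has no solution for any $K$ sufficiently $C^2$-close to $1$.
\end{theorem}

The proof does not give a value of $k_0$, and the non-symmetric case remains open for $3\leq k<k_0$. Finally, LeBrun's hyperbolic ansatz \cite{LeB91} provides examples of positive degree.

\begin{corollary}
\label{c:monopole}
Let $M$ be the self-dual LeBrun orbifold with two monopole points of multiplicity $k\geq3$, at hyperbolic distance $D$. If
\begin{align}
\coth D<2-\frac2k<\frac{\cosh D+3}{\sinh D},
\end{align}
then both singular points have negative mass, the degree is $1$, and the conformal class contains a metric of constant scalar curvature.
\end{corollary}

Theorem \ref{t:lebrun} and Corollary \ref{c:monopole} are proved in Section \ref{s:lebrun}.

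\section{Green's functions and the mass}
\label{s:mass}

We use the notation
\begin{align}
\omega=Vol(S^{n-1}),\qquad \nu=\lfloor n/2\rfloor,\qquad \beta=\frac{2n-3}{4}.
\end{align}
Then $1<\beta<\nu\leq n-2$ and $2\beta=n-\frac32$.

Let $x$ satisfy \eqref{weyl}. After a $\Gamma_x$-invariant conformal change, by a factor with value $1$ and gradient $0$ at $x$, we have $\det g=1+O(r^N)$ in normal coordinates $y$, where $r=|y|$ and $N$ is as large as we wish \cite{LP}. In these conformal normal coordinates, $g=\exp h$ with $h_{ij}y^j=0$, and \eqref{weyl} implies that $h=O(r^\nu)$ \cite{HV,KMS}. Write $\cL_g=-\Delta_0+E$, where $\Delta_0$ is the Euclidean Laplacian, and let a bar denote the mean over the sphere of radius $r$. Then
\begin{align}
\label{E1}
&|Ef|\leq C\big(r^\nu|\n^2f|+r^{\nu-1}|\n f|+r^{\nu-2}|f|\big),\\
\label{E2}
&|\overline{Ef}|\leq C\big(r^{2\nu-2}|f|+r^{N-1}|f'|\big)\quad\text{if $f$ is radial}.
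\end{align}
To see \eqref{E2}, note that $Ef=c(n)Rf+O(r^{N-1}|f'|)$ for radial $f$, and that $R=\p_i\p_jh_{ij}+O(r^{2\nu-2})$. The mean of $\p_i\p_jh_{ij}$ is negligible by the divergence theorem, since $y^j\p_ih_{ij}=-\operatorname{tr}h=O(r^N)$.

Define the Pohozaev integral
\begin{align}
P(\s,u)=\int_{r=\s}\Big(\frac{n-2}{2}u\,\p_ru-\frac{\s}{2}|\n u|^2+\s(\p_ru)^2\Big).
\end{align}

\begin{lemma}
\label{l:A}
Suppose $\cL_gw=(n-2)\omega\,\delta_0$ in a ball in the above coordinates. Then $A(w)=\lim_{r\to0}(\bar w-r^{2-n})$ exists, and
\begin{align}
\label{PA}
\lim_{\s\to0}P(\s,w)=-\frac{(n-2)^2}{2}\,\omega A(w).
\end{align}
The number $A(w)$ is continuous under smooth convergence of such metrics together with locally uniform convergence of $w$ away from the origin. Moreover, $m(x)=4(n-1)A(\psi_x)$.
\end{lemma}

\begin{proof}
Let $\varphi=w-r^{2-n}$. By \eqref{E1}, $\cL_g\varphi=O(r^{\beta-n})$. Green's formula and interior estimates give $|\n^i\varphi|\leq Cr^{\beta+2-n-i}$ for $i\leq2$. By \eqref{E1} and \eqref{E2},
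\begin{align*}
\Delta_0\bar\varphi=\overline{E(r^{2-n})}+\overline{E\varphi}=O(r^{2\beta-n})=O(r^{-3/2}).
\end{align*}
Since $r^{n-1}\bar\varphi'\to0$, we obtain $\bar\varphi'=O(r^{-1/2})$ and $\bar\varphi=A(w)+O(r^{1/2})$. The constants depend only on bounds for $g$ and for $w$ on a fixed sphere, which proves continuity. Expanding $P$, we find
\begin{align*}
P(\s,w)=-\frac{(n-2)^2}{2}\omega\,\bar\varphi(\s)-\frac{n-2}{2}\omega\,\s\bar\varphi'(\s)+O(\s^{1/2}),
\end{align*}
and \eqref{PA} follows.

In the coordinates $z=y/r^2$, the metric $\hat g_x$ is ALE of order $\beta>(n-2)/2$, so only linear terms contribute to the mass. The term coming from $h$ vanishes in the limit, since $h_{ij}y^j=0$ and $\operatorname{tr}h=O(r^N)$. The conformal factor $(1+r^{n-2}\varphi)^{4/(n-2)}$ contributes $4(n-1)A(\psi_x)$; compare \cite[Section 9]{LP}.
\end{proof}

If $b$ is a solution of $\cL_gb=0$ near $x$, then clearly $A(w+b)=A(w)+b(x)$. Also, on $M$ we have $\cL_g\psi_x=(n-2)\omega|\Gamma_x|^{-1}\delta_x$, so that
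\begin{align}
\label{sym}
|\Gamma_x|\psi_x(y)=|\Gamma_y|\psi_y(x).
\end{align}
We will use the orbifold positive mass theorem, which rests on the manifold case in the same dimension.

\begin{theorem}[{\cite[Theorem 1.9]{JV}}]
\label{t:PMT}
An asymptotically flat orbifold of order greater than $(n-2)/2$, with finitely many isolated singularities and nonnegative integrable scalar curvature, has nonnegative mass. The mass vanishes only for $\RR^n$.
\end{theorem}

In particular, $m(x)\geq0$ for $x\in\cZ\setminus\Sigma$, with equality only if $M$ is conformal to the round sphere. The next fact was shown for the group $\ZZ/2\ZZ$ in \cite{FMM}.

\begin{lemma}
\label{l:diverge}
If $n=4$, then $m(y)\to+\infty$ as a smooth point $y$ approaches $q\in\Sigma$.
\end{lemma}

\begin{proof}
Let $\psi^D$ denote the Dirichlet Green's function of a lifted ball about $q$. By the maximum principle, the lift of $\psi_y$ is at least $\sum_{\gamma\in\Gamma_q}\psi^D_{\gamma y}$. So $A(\psi_y)\geq A(\psi_y^D)+\psi^D_{\gamma y}(y)$ for $\gamma\neq e$. The first term is bounded and the second tends to infinity.
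\end{proof}

\section{Local blow-up analysis}
\label{s:local}

In this section we work on an open set in a smooth manifold. We call a sequence of positive solutions of
\begin{align}
\cL_{g_j}u_j=K_ju_j^{p_j}
\end{align}
\emph{admissible} if $g_j\to g$ in $C^\infty_{loc}$, $K_j\to K>0$ in $C^2_{loc}$, and $\tau_j=p_*-p_j\geq0$ tends to zero. If $n\geq5$, we also require that $n\leq24$ and $K_j=c_jf_j^{-\tau_j}$, where the $c_j$ are constants and the $f_j$ converge smoothly to a positive function. This class is preserved by dilations, and by conformal changes whose factors converge smoothly. We pass to subsequences without comment.

\subsection{Known estimates}
Recall that $x_j\to x$ is an \emph{isolated blow-up point} if $x_j$ is a local maximum of $u_j$, $u_j(x_j)\to\infty$, and $u_j\leq C\dist(x_j,\cdot)^{-2/(p_j-1)}$ on a fixed ball. It is \emph{simple} if $r^{2/(p_j-1)}\bar u_j(r)$ has exactly one critical point in a fixed interval $(0,\rho)$. We use conformal normal coordinates for $g_j$ centered at $x_j$, and put
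\begin{align}
U_j=\alpha_j(\e_j^2+r^2)^{\frac{2-n}{2}},\qquad
\e_j^2=\frac{n(n-2)}{K_j(x_j)}u_j(x_j)^{-\frac{4}{n-2}},\qquad
\alpha_j=\e_j^{n-2}u_j(x_j).
\end{align}
Thus $U_j(0)=u_j(0)$, $-\Delta_0U_j=K_j(0)U_j^{p_*}$, and $\alpha_j^2=(n(n-2)/K_j(0))^{(n-2)/2}\e_j^{n-2}$.

\begin{proposition}
\label{p:known}
Let $x_j\to x$ be an isolated simple blow-up point of an admissible sequence.

\noindent
(1) We have $u_j(0)^{\tau_j}\to1$, $u_j(0)^{-1}u_j(\e_jz)\to(1+|z|^2)^{(2-n)/2}$ in $C^2_{loc}(\RR^n)$, and $u_j\leq CU_j$ on a fixed ball $B_\rho$.

\noindent
(2) If $5\leq n\leq24$, then \eqref{weyl} holds at $x$, and every limit $w$ of $u_j(0)u_j$ away from the origin satisfies $\liminf_{\s\to0}P(\s,w)\geq0$.
\end{proposition}

For $n=4$, part (1) is contained in \cite[Propositions 3.4, 3.11 and 3.13]{JV}. These statements concern a single ball and are not affected by Remark \ref{r:JV}. For $n\geq5$, see \cite[Section 4]{Marques} and \cite[Section 4]{KMS}. Part (2) is \cite[Theorems 6.1 and 7.1]{KMS}.

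\subsection{Application of the Pohozaev identity}
By part (1) and dominated convergence, $\alpha_j^{-1}K_ju_j^{p_j}\to(n-2)\omega\,\delta_0$. Hence $u_j/\alpha_j\to w$ in $C^2_{loc}(B_\rho\setminus\{0\})$, where $w$ is as in Lemma \ref{l:A}. Put
\begin{align}
e(w)=4(n-1)A(w)+\frac{\Delta_gK(x)}{2K(x)}.
\end{align}
Since masses can have either sign, we need an identity for $e(w)$ and not only an inequality.

\begin{proposition}
\label{p:local}
At an isolated simple blow-up point, $e(w)\leq0$. If $g_j$ satisfies \eqref{weyl} at $x_j$ for every $j$, then $\tau_j/\alpha_j^2$ converges, and
\begin{align}
\label{balance}
e(w)=-c_nK(x)^{\frac{2-n}{2}}\lim_{j\to\infty}\frac{\tau_j}{\alpha_j^2}
\end{align}
for a dimensional constant $c_n>0$. If $n=4$, then also $|dK_j(x_j)|\leq C\e_j$.
\end{proposition}

\begin{proof}
For $n\geq5$, the inequality follows from Proposition \ref{p:known}(2) and \eqref{PA}. For $n=4$, it follows from \eqref{balance}, since \eqref{weyl} is vacuous. So assume that each $g_j$ satisfies \eqref{weyl} at $x_j$. Then \eqref{E1} and \eqref{E2} hold uniformly.

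We drop the index $j$, write $\varrho=\e+r$, and shrink $\rho$ when using interior estimates. Since $u^{p-1}\leq C\e^2\varrho^{-4}$, these give $|\n^iu|\leq C\varrho^{-i}U$ for $i\leq2$. With $\mathcal{D}=y\cdot\n+\frac{n-2}{2}$, the Pohozaev identity reads
\begin{align}
\label{poho}
\begin{split}
P(\s,u)={}&\frac{(n-2)\tau}{2(p+1)}\int_{B_\s}Ku^{p+1}+\frac{1}{p+1}\int_{B_\s}(y\cdot\n K)u^{p+1}\\
&+\int_{B_\s}\mathcal{D}u\,Eu-\frac{\s}{p+1}\int_{\p B_\s}Ku^{p+1}.
\end{split}
\end{align}
For fixed $\s$, the last term is $o(\alpha^2)$. The first term on the right is $(c+o(1))K(x)^{(2-n)/2}\tau$, where $c>0$ is a dimensional constant.

\smallskip
\emph{Step 1: the term involving $\n K$.} If $n\geq5$, then $|\n K|\leq C\tau$, so this term is $o(\tau)$. Let $n=4$. Multiplying the equation by $\p_iu$ and integrating by parts gives
\begin{align*}
\Big|\int_{B_\rho}\p_iK\,u^{p+1}\Big|\leq C\alpha^2+C\int_{B_\rho}\varrho^{-1}U^2\leq C\e.
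\end{align*}
Since $\int r\,u^{p+1}\leq C\e$, it follows that $|\n K(0)|\leq C\e$. So $\e^{-1}\n K(\e z)$ is bounded by $C(1+|z|)$ and converges to $\zeta+\n^2K(x)z$ for some vector $\zeta$. By dominated convergence and symmetry,
\begin{align}
\label{Kterm}
\frac{1}{(p+1)\alpha^2}\int_{B_\s}(y\cdot\n K)u^{p+1}\to
\frac{\Delta_gK(x)}{2K(x)}\int_{\RR^4}\frac{|z|^2dz}{(1+|z|^2)^4}
=\frac{\omega\Delta_gK(x)}{12K(x)}.
\end{align}
In every dimension, \eqref{E1} gives $\int|\mathcal{D}u\,Eu|\leq C\int\varrho^{\nu-2}U^2\leq C\e^\nu|\log\e|$. As $P(\rho,u)=O(\e^{n-2})$, we conclude from \eqref{poho} that
\begin{align}
\label{crude}
\tau\leq C\e^\nu|\log\e|.
\end{align}

\smallskip
\emph{Step 2: the difference $\phi=u-U$.} We claim that
\begin{align}
\label{refined}
|\n^i\phi|\leq C\varrho^{\beta-i}U,\qquad i\leq2.
\end{align}
The argument follows the pattern of \cite{CL,Marques}. We have
\begin{align*}
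\cL_g\phi=K(u^p-U^p)+f,\qquad f=KU^p-K(0)U^{p_*}-EU.
\end{align*}
Here $|K(u^p-U^p)|\leq C\e^2\varrho^{-4}|\phi|$. Also $|f|\leq C\varrho^{\beta-2}U$, by \eqref{E1}, \eqref{crude}, and the bound $|K-K(0)|\leq C\varrho^2$ for $n=4$, or $|K-K(0)|\leq C\tau$ for $n\geq5$.

Let $\Lambda=\max_{\bar B_\rho}|\phi|/(\varrho^\beta U)$. Note that $U$ is comparable to $\alpha\varrho^{2-n}$, and $|\phi|\leq C\alpha$ on $\p B_\rho$. For $0<t<n-2$,
\begin{align*}
\int_{B_\rho}|y-y'|^{2-n}\varrho(y')^{t-n}dy'\leq C\varrho(y)^{t+2-n}.
\end{align*}
Using this with $t=\beta$ and $t=\beta-1$ in Green's formula, we obtain
\begin{align*}
\frac{|\phi|}{\varrho^\beta U}\leq C+C\Lambda\frac{\e}{\varrho}.
\end{align*}
Suppose $\Lambda\to\infty$. Then the maximum is attained where $r\leq C\e$. So $\phi(\e z)/(\Lambda\e^\beta u(0))$ converges in $C^1_{loc}$ to a nonzero solution of
\begin{align*}
-\Delta_0\phi_\infty=n(n+2)(1+|z|^2)^{-2}\phi_\infty
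\end{align*}
which tends to zero at infinity. Such solutions are spanned by the $n+1$ infinitesimal translations and dilations of the standard bubble \cite{CL}. But $\phi_\infty(0)=0$ and $\n\phi_\infty(0)=0$, so $\phi_\infty=0$, a contradiction. This proves \eqref{refined} for $i=0$. The other cases follow from Schauder estimates on balls of radius comparable to $\varrho$.

\smallskip
\emph{Step 3: the limit.} The function $\mathcal{D}U$ is radial, so we may apply \eqref{E2} to $\int\mathcal{D}U\,EU$. For the terms containing $\phi$, we use \eqref{E1} and \eqref{refined}. This gives
\begin{align*}
\Big|\int_{B_\s}\mathcal{D}u\,Eu\Big|\leq C\int_{B_\s}\varrho^{2\beta-2}U^2
\leq C\alpha^2\int_0^\s(\e+r)^{-1/2}dr\leq C\alpha^2\s^{1/2}.
\end{align*}
Divide \eqref{poho} by $\alpha^2$, let $j\to\infty$, and then let $\s\to0$. Together with \eqref{PA} and \eqref{Kterm}, this yields \eqref{balance}.
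\end{proof}

\section{The blow-up set}
\label{s:set}

\subsection{Blow-up points are isolated and simple}
The next result is a local form of \cite[Section 8]{KMS} and \cite[Section 5]{JV}. We include the argument, because we will apply it on orbifold charts and on noncompact manifolds. The closest pair of bubbles is replaced by a pair selected by doubling, as in \cite{PQS}.

\begin{proposition}
\label{p:simple}
A subsequence of any admissible sequence is locally bounded outside a discrete set, which consists of isolated simple blow-up points. If the sequence is lifted from $B/\Gamma$ with $\Gamma\neq\{e\}$, and blows up at the origin, then $x_j=0$ for large $j$.
\end{proposition}

\begin{proof}
In the rescalings $v_j(z)=s_j^{2/(p_j-1)}u_j(s_jz)$ below, $s_j\to0$. So the limit metric is flat, the limit of $K_j$ is constant, and Proposition \ref{p:local} gives $A(w)\leq0$ at any isolated simple blow-up point of $v_j$.

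Suppose first that an isolated blow-up point is not simple. Let $s_j\to0$ be the second critical point of $r^{2/(p_j-1)}\bar u_j(r)$, and rescale by $s_j$. The origin is then isolated and simple for $v_j$. By the Harnack inequality, the normalized limit $w$ is a positive harmonic function on $\RR^n\setminus\{0\}$, so $w=r^{2-n}+b$ for a constant $b$. As $r^{(n-2)/2}w$ is critical at $r=1$, we get $A(w)=b=1$, a contradiction.

Next, call a local maximum of $u_j$ a \emph{peak} if the standard rescaling of $u_j$ about it is so $C^2$-close to $(1+|z|^2)^{(2-n)/2}$ on the unit ball that it has no other critical point there. Schoen's selection argument (see \cite[Lemma 5.1]{LiZhu}) shows that, on compact sets,
\begin{align}
\label{select}
u_j\leq C+C\dist(\cdot,\text{peaks})^{-2/(p_j-1)}.
\end{align}
It remains to show that the peaks in a compact set are uniformly separated.

Let $s(y)$ be the distance from a peak $y$ to the nearest other peak, and suppose that $s_j=s(y_j)\to0$. We may assume that $s(y)\geq s_j/2$ for all peaks in $B(y_j,\sqrt{s_j})$. Otherwise, move to a peak where this fails and repeat; the process stops, and the total displacement is $O(\sqrt{s_j})$. Rescale about $y_j$ by $s_j$. By \eqref{select}, every blow-up point of $v_j$ is isolated, and hence simple. There are peaks at $0$ and at points $z_j\to z_\infty$ with $|z_\infty|=1$, and $v_j\geq c>0$ at both.

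If $v_j$ is locally bounded, it converges to an entire positive solution with two critical points, contrary to \cite{CGS}. Otherwise, Proposition \ref{p:known}(1) and the Harnack inequality show that $v_j\to0$ away from its blow-up set. Then both $0$ and $z_\infty$ are blow-up points. The normalized limit $w$ is positive and harmonic away from this discrete set, with poles at $0$ and $z_\infty$. By the maximum principle, $w-r^{2-n}$ is positive, so $A(w)>0$. This is again a contradiction.

Finally, the set of peaks of a lifted sequence is $\Gamma$-invariant. So the unique peak near the origin is the origin.
\end{proof}

\subsection{Interaction of the blow-up points}
For use in Section \ref{s:degree}, we allow a more general Green's operator. Let $X$ be $M$ or the quotient of a closed ball, and let $S$ be a nonempty finite set of interior points. Let $\cG_j$ be integral operators on $X$ such that $\cL_{g_j}\cG_jf=f$ near $S$. We assume that their kernels are symmetric, satisfy $0\leq G_j\leq C\dist^{2-n}$, and converge to $G$ locally uniformly off the diagonal. Put
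\begin{align}
\psi_x=(n-2)\omega|\Gamma_x|^{-1}G(\cdot,x),\qquad m(x)=4(n-1)A(\psi_x),
\end{align}
and define $\cM=\cM(S)$ by \eqref{matrix}.

We say that nonnegative solutions of $u_j=\cG_j(K_ju_j^{p_j})$, with $K_j$ uniformly bounded, \emph{concentrate at $S$} if they are admissible near $S$, blow up at each point of $S$, and tend to zero locally uniformly on $X\setminus S$. By Proposition \ref{p:simple}, each $x\in S$ then has an amplitude $\alpha_{j,x}$, as in Section \ref{s:local}. Put $\alpha_j=\max_x\alpha_{j,x}$ and $a_x=\lim\alpha_{j,x}/\alpha_j$.

\begin{proposition}
\label{p:global}
Suppose $u_j$ concentrates at $S$. Then $u_j\leq C\alpha_j$ outside the balls $B_\rho(x)$, $x\in S$, and $u_j/\alpha_j\to\sum_{x\in S}a_x\psi_x$ on $X\setminus S$. Suppose in addition that $n=4$, or that $S\subset\Sigma$ and each $g_j$ satisfies \eqref{weyl} on $S$. Then $\theta=\lim\tau_j/\alpha_j^2$ exists, and the vector $b_x=|\Gamma_x|^{-1/2}a_x$ satisfies
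\begin{align}
\label{system}
b_x(\cM b)_x=-c_n|\Gamma_x|^{-1}K(x)^{\frac{2-n}{2}}\,\theta\qquad\text{for all }x\in S.
\end{align}
\end{proposition}

\begin{proof}
Let $N_j\to0$ be the supremum of $u_j$ outside the balls. Proposition \ref{p:known}(1) and the kernel bound give $N_j\leq C\alpha_j+CN_j^{p_j}$, so $N_j\leq C\alpha_j$. Therefore $K_ju_j^{p_j}/\alpha_j$ converges to $(n-2)\omega\sum a_x|\Gamma_x|^{-1}\delta_x$, and it tends to zero uniformly away from $S$. This proves the first assertion.

Under the additional hypothesis, \eqref{balance} holds at each $x\in S$; recall that $x_j=x$ at a singular point. So each $\tau_j/\alpha_{j,x}^2$ converges. If $a_x=0$, it follows that $\theta=0$, and \eqref{system} is trivial. If $a_x>0$, the local limit at $x$ is $w=\sum_y(a_y/a_x)\psi_y$, and \eqref{balance} becomes
\begin{align}
\label{system2}
e(w)=\cM_{xx}+4(n-1)\sum_{y\neq x}\frac{a_y}{a_x}\psi_y(x)=-c_nK(x)^{\frac{2-n}{2}}\frac{\theta}{a_x^2}.
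\end{align}
By \eqref{sym}, $4(n-1)\psi_y(x)=(|\Gamma_x|/|\Gamma_y|)^{1/2}\cM_{xy}$, which gives \eqref{system}.
\end{proof}

\begin{corollary}
\label{c:blowup}
An unbounded admissible sequence on $M$ has a subsequence which concentrates at a finite set $S\subset\cZ$ with $\mu(S)\leq0$. If $\tau_j=0$ for all $j$, then $\mu(S)=0$. Here, for $n\geq5$, we assume that $g_j=g$.
\end{corollary}

\begin{proof}
By Propositions \ref{p:known}, \ref{p:local} and \ref{p:simple}, the blow-up set $S$ is a finite subset of $\cZ$. By the Harnack inequality, $u_j\to0$ on $M\setminus S$. On $\p B_\rho(x)$ we have $u_j\leq C\alpha_{j,x}$, while $u_j/\alpha_j$ has a positive limit. So every $a_x$ is positive.

Suppose $n\geq5$ and $S$ contains a smooth point $x$. The first equality in \eqref{system2} still holds, and $e(w)\leq0\leq m(x)$. Hence $S=\{x\}$ and $\mu(S)=m(x)=0$.

In all other cases, \eqref{system} holds. The off-diagonal entries of $\cM$ are positive, so by the Perron-Frobenius theorem $\mu(S)$ has an eigenvector $\xi$ with positive entries. Then $\mu(S)\langle\xi,b\rangle=\langle\xi,\cM b\rangle\leq0$, with equality if $\theta=0$.
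\end{proof}

\begin{proof}[Proof of Theorem \ref{t:compact}]
If the upper bound failed for $K$, or for a sequence $K_j\to K$ in $C^2$ when $n=4$, then Corollary \ref{c:blowup} would contradict Condition \ref{cond}. Since $\|u\|_{C^0}\leq C\|u\|_{C^0}^{p_*}$, the maximum of $u$ is bounded below. The Harnack inequality and elliptic estimates then give \eqref{est}.
\end{proof}

\section{The Leray-Schauder degree}
\label{s:degree}

We begin with a standard fact; compare \cite{dFLN,Schoen}.

\begin{lemma}
\label{l:total}
Let $1<p<p_*$. On $M$, or on the quotient of a Euclidean ball with Dirichlet conditions, the nonzero fixed points of $T_{p,K}$ form a compact set of total degree $-1$.
\end{lemma}

\begin{proof}
The degree on a small ball about $0$ is $1$. The solutions of $u=\cL^{-1}(K(u_++t)^p)$ are bounded when $t\geq0$ is bounded, by the blow-up argument of \cite{GS} applied in the lifts. Pairing with the first eigenfunction shows that there are no solutions for large $t$. So the degree on a large ball is $0$.
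\end{proof}

\subsection{Separating the bubbles}
Assume the hypotheses of Theorem \ref{t:degree}, so that $Z$ is finite. By a conformal change which includes a large dilation, we arrange that the points $x\in Z$ have disjoint conformal normal charts of radius $2$. We may assume that in these charts $g$ is as close to Euclidean, and $K$ as $C^2$-close to $K(x)$, as we wish. Let $B_x$ denote the unit ball about $x$.

For $S\subset Z$ and small $\tau>0$, put $\delta=\tau^{1/(4n)}$. Let $\cU_S^\tau$ be the bounded open set of continuous functions $u$ such that
\begin{align}
\label{Udef}
|u|<\delta\ \text{ outside }\bigcup_{x\in S}B_\delta(x),\qquad
\tau^{-1/4}<\sup_{B_\delta(x)}|u|<\tau^{-1}\ \text{ for all }x\in S.
\end{align}

\begin{lemma}
\label{l:inside}
Suppose $u_j$ concentrates at $S$, all the hypotheses of Proposition \ref{p:global} hold, and $\cM(S)$ is negative definite. Suppose also that each smooth point of $S$ is a critical point of every $K_j$ and is nondegenerate for $K$. Then $\tau_j>0$ and $u_j\in\cU_S^{\tau_j}$ for large $j$.
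\end{lemma}

\begin{proof}
Summing \eqref{system} over $x$ shows that $\theta>0$, and then \eqref{system} shows that every $a_x$ is positive. So each $\alpha_{j,x}$ is comparable to $\tau_j^{1/2}$, and the maximum of $u_j$ near $x$ is comparable to $\tau_j^{-1/2}$. At a singular point, $x_j=x$. At a smooth point, $n=4$ and
\begin{align*}
\dist(x_j,x)\leq C|dK_j(x_j)|\leq C\tau_j^{1/2}
\end{align*}
by Proposition \ref{p:local}. Therefore $u_j\leq C\tau_j^{1/2}\delta^{2-n}=o(\delta)$ outside the balls $B_\delta(x)$.
\end{proof}

In each homotopy below, a sequence of fixed points in $\overline{\cU_S^{\tau_j}}$ with $\tau_j\to0$ concentrates at $S$, directly by \eqref{Udef}. So if $\cM$ stays negative definite, Lemma \ref{l:inside} shows that for small $\tau$ there is no fixed point on $\p\cU_S^\tau$ at any stage of the homotopy.

We now define model degrees. Consider the Dirichlet problem on the Euclidean unit ball modulo $\Gamma_x$, with $p=p_*-\tau$. If $x$ is singular, take $K=1$. If $x$ is smooth, take
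\begin{align}
\label{model}
K=1+\tfrac{1}{10}\big(y_1^2+\dots+y_\iota^2-y_{\iota+1}^2-\dots-y_4^2\big),\qquad \iota=\iota(x).
\end{align}
The Green's function at the origin is $r^{2-n}-1$, so $A=-1$ and $\cM<0$. Let $D_\tau(x)$ be the degree of this problem on $\cU_{\{0\}}^\tau$. At smooth points it depends only on $\iota$ and $\tau$, and we also write it as $D_\tau(\iota)$.

\begin{proposition}
\label{p:product}
For all sufficiently small $\tau>0$,
\begin{align}
\label{product}
\deg(g,K)=-1-\sum_{\substack{\emptyset\neq S\subset Z\\ \mu(S)<0}}\ \prod_{x\in S}D_\tau(x).
\end{align}
\end{proposition}

\begin{proof}
Consider an unbounded sequence of solutions of \eqref{eq} with $\tau_j\to0$. By Corollary \ref{c:blowup} and Condition \ref{cond}, a subsequence concentrates at a set $S$ with $\mu(S)<0$. Then $S\subset Z$, and Lemma \ref{l:inside} applies. Hence there are $\Lambda$ and $\tau_0$ such that, for $0<\tau\leq\tau_0$, every solution lies in $\Omega_\Lambda$ or in some $\cU_S^\tau$ with $\mu(S)<0$. After decreasing $\tau_0$, these sets have disjoint closures, and the degree on $\Omega_\Lambda$ is $\deg(g,K)$ for all $0\leq\tau\leq\tau_0$. By Lemma \ref{l:total}, it suffices to show that the degree on $\cU_S^\tau$ is $\prod_{x\in S}D_\tau(x)$.

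Let $\cL_x^{-1}$ be the Dirichlet Green's operator of $B_x$, extended by zero. Consider the operators
\begin{align}
\cG^s=s\,\cL_g^{-1}+(1-s)\sum_{x\in S}\cL_x^{-1},\qquad 0\leq s\leq1.
\end{align}
They satisfy $\cL_g\cG^sf=f$ in each $B_x$, and the corresponding matrix is $s\cM(S)+(1-s)\cM^D$, where $\cM^D$ is diagonal. By the continuity in Lemma \ref{l:A}, the entries of $\cM^D$ are close to $-4(n-1)$. So the matrix is negative definite for all $s$, and the degree of $u-\cG^s(Ku_+^p)$ on $\cU_S^\tau$ does not depend on $s$.

The operator $\cG^0$ takes values in the direct sum of the spaces $C_0(B_x)$ of continuous functions vanishing outside $B_x$. On this subspace, both the map and the set $\cU_S^\tau$ are products. By the reduction and product properties, the degree is the product of the degrees of the Dirichlet problems on the balls $B_x$.

On $B_x$, deform the metric to the Euclidean one through the metrics with components $g_{ij}(ty)$, $0\leq t\leq1$. These satisfy \eqref{weyl} at the origin and have $A<-1/2$. At the same time, deform $K$ to the model function. If $n\geq5$, we use constants. If $n=4$, we use invariant positive functions with $dK(0)=0$ and $|\Delta_0K(0)|<K(0)$, keeping the Hessian at the origin nondegenerate when $x$ is smooth. This is possible because the nondegenerate quadratic forms of a given signature form a connected set. The $1\times1$ matrix $\cM$ stays negative, so the degree on $B_x$ is $D_\tau(x)$.
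\end{proof}

\subsection{Proof of Theorem \ref{t:degree}}
At a smooth point $x\in Z$, Theorem \ref{t:PMT} gives $\Delta_gK(x)<0$, so $\iota(x)\leq3$. By \eqref{product}, it remains to prove the following.

\begin{lemma}
For small $\tau$, we have $D_\tau(x)=-1$ at singular points, and $D_\tau(\iota)=(-1)^{\iota+1}$ for $0\leq\iota\leq3$.
\end{lemma}

\begin{proof}
If $x$ is singular or $\iota=0$, the model function is radial and nonincreasing. By \cite{GNN}, all positive solutions of the model problem are radial and decreasing. By the Pohozaev identity, there is no positive solution for $\tau=0$. So any sequence of positive solutions with $\tau_j\to0$ blows up at the origin. It concentrates there, by Propositions \ref{p:simple} and \ref{p:known}(1) and monotonicity. By Lemma \ref{l:inside}, all positive solutions lie in $\cU^\tau_{\{0\}}$ for small $\tau$, and Lemma \ref{l:total} gives degree $-1$.

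The other values are found by cancelling a pair of critical points on the round $S^4$. Fix $\iota\in\{0,1,2\}$. Let $Q(y_2,y_3,y_4)$ be a nondegenerate quadratic form with $\iota$ positive eigenvalues and negative trace. Choose a smooth function $F$ on $S^4$ which equals $y_1^3+Q$ in normal coordinates near a point $x_0$, and whose other critical points are nondegenerate with $\Delta F\neq0$. Let $K=1+\eta F$ with $\eta>0$ small.

On $S^4$ we have $m=0$ and $\cM_{xy}\geq3$ for $x\neq y$. So for $K$ and all $C^2$-close functions, $\mu(S)>0$ whenever $|S|\geq2$. In particular, $K$ satisfies Condition \ref{cond}, and by Theorem \ref{t:compact} the degree is constant near $K$.

Now add $\pm t\chi y_1$ to $K$, where $\chi$ is a cutoff function near $x_0$ and $t>0$ is small. With the plus sign, the critical point $x_0$ disappears. With the minus sign, it splits into two nondegenerate critical points with $\Delta K<0$, whose Hessians have $\iota$ and $\iota+1$ positive eigenvalues. Comparing \eqref{product} for these two functions gives $D_\tau(\iota)+D_\tau(\iota+1)=0$.
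\end{proof}

\subsection{Necessity of Condition \ref{cond}}
In this subsection, $n=4$.

\begin{lemma}
\label{l:wall}
Every positive $K\in C^2(M)$ is a $C^2$-limit of functions satisfying the hypotheses of Theorem \ref{t:degree}. If $\mu(S)=0$ for $K$, then arbitrarily $C^2$-close to $K$ there are two such functions $K_\pm$, with the same $1$-jet as $K$ along $S$, for which $\deg(g,K_+)\neq\deg(g,K_-)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:diverge}, $\Sigma$ has an open neighborhood $V$ such that $m+\Delta_gK'/(2K')>0$ on $V\setminus\Sigma$ for all $K'$ near $K$. Any set containing a point of $V\setminus\Sigma$ has $\mu>0$, and can be ignored.

Approximate $K$ by a smooth function $K'$ whose critical points in $M\setminus V$ are nondegenerate. In the second statement, we keep the $1$-jet and the Laplacian of $K$ along $S$, so that $\mu(S)$ is still $0$. This is possible because a Hessian can be made nondegenerate by a small trace-free perturbation.

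Let $Y$ be the finite set consisting of $\Sigma$ and the critical points of $K'$ outside $V$. For $t\in\RR^Y$, put
\begin{align*}
K_t=K'+\sum_{x\in Y}t_x\chi_x\dist(x,\cdot)^2,
\end{align*}
where $\chi_x$ is a cutoff function with small support near $x$. For small $t$, the critical points outside $V$ are unchanged and nondegenerate, and $\cM_{xx}$ changes by $4t_x/K'(x)$.

For each nonempty $S'\subset Y$, the eigenvalue $\mu(S')$ is simple and has a positive eigenvector. So it is a smooth function of $t$, and $\p\mu(S')/\p t_x\neq0$ exactly when $x\in S'$. The zero sets of these functions are therefore hypersurfaces which meet pairwise transversally. A generic small $t$ avoids all of them, which proves the first statement. For the second, choose a small $t$ which lies on $\{\mu(S)=0\}$ and on no other hypersurface, and move off it in both directions. Exactly one term of \eqref{formula} changes.
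\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Let $\mathcal{J}$ be the Baire space of positive $C^2$ functions with the given $2$-jets along $S$. Let $\mathcal{F}_N\subset\mathcal{J}$ consist of the functions for which all solutions are at most $N$. We show that $\mathcal{F}_N$ is nowhere dense.

Suppose $\mathcal{F}_N$ is dense in a nonempty open set $O\subset\mathcal{J}$. Fix $K_0\in O\cap\mathcal{F}_N$ and a large $\Lambda>N$. The degree of $I-T_{3,K'}$ on $\Omega_\Lambda$ is defined and equal to a constant $d_0$ for all $K'$ in a $C^0$-neighborhood of $K_0$. Apply Lemma \ref{l:wall} to $K_0$, obtaining $K_\pm$ very close to $K_0$ in $C^2$.

We can restore the Hessians of $K_\pm$ along $S$ by adding terms $\chi(r/s)Q(y)$, with $Q$ a quadratic form. Their $C^2$ norms are at most $C\|K_\pm-K_0\|_{C^2}$ for all small $s$, and their $C^0$ norms tend to zero with $s$. So $K_\pm$ are $C^0$-limits of elements of $O$, and hence of elements $K_\pm'$ of $\mathcal{F}_N$.

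Choose $\Lambda'\geq\Lambda$ so that $\Omega_{\Lambda'}$ contains all solutions for $K_\pm$. If $K'_\pm$ is sufficiently $C^0$-close to $K_\pm$, then stability of the degree and excision give
\begin{align*}
\deg(g,K_\pm)=\deg(I-T_{3,K'_\pm},\Omega_{\Lambda'},0)=\deg(I-T_{3,K'_\pm},\Omega_{\Lambda},0)=d_0.
\end{align*}
This contradicts $\deg(g,K_+)\neq\deg(g,K_-)$. So $\bigcup_N\mathcal{F}_N$ is meager. The last assertion follows from this and Theorem \ref{t:compact}.
\end{proof}

\section{LeBrun metrics}
\label{s:lebrun}

A constant scalar curvature metric in $[\check g_k]$ is, up to scaling, of the form $v^2g_k$, where
\begin{align}
\label{veq}
-\Delta_{g_k}v=v^3\ \text{ on }X_k,\qquad C^{-1}\leq(1+s^2)v\leq C.
\end{align}
Let $\p_\theta$ generate the circle action on the fibers, with period $2\pi$, and let $\eta=k\s_3$ be the connection form. Define $\rho$ and $V_k$ by
\begin{align}
V_k=1+s^2=1+\frac{k}{e^{2\rho}-1}=1-\frac k2+\frac k2\coth\rho.
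\end{align}
With $g_H=d\rho^2+\sinh^2\!\rho\,g_{S^2}$ the hyperbolic metric, \eqref{gk} becomes
\begin{align}
\label{hyp}
g_k=\frac{V_kg_H+V_k^{-1}\eta^2}{4\sinh^2\rho}.
\end{align}

\subsection{Invariant solutions}
We use the comparison with the Eguchi-Hanson metric $g_2$ from \cite[Section 7]{JV}, together with Obata's identity \cite{Obata}. An extra integration by parts removes the assumption, made there, that the solution is radial.

\begin{proof}[Proof of Theorem \ref{t:lebrun}(1)]
On circle-invariant functions, $V_k\Delta_{g_k}=4\sinh^2\!\rho\,\p_\rho^2+4\Delta_{S^2}$, which does not depend on $k$. Near the zero section, the smooth invariant functions are the smooth functions of $e^{-2\rho}$ and the point of $S^2$. So an invariant solution of \eqref{veq} can be regarded as a smooth function on $(X_2,g_2)$, where it satisfies
\begin{align*}
-\Delta v=Hv^3,\qquad H=\frac{V_k}{V_2}=\frac k2-\frac{k-2}{2}\tanh\rho.
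\end{align*}
The function $w=1/v$ satisfies $w\Delta w-2|\n w|^2=H$. Let $\n_0^2w$ be its trace-free Hessian. Then $w\n\Delta w=4\n_0^2w(\n w)+\n H$. Since $g_2$ is Ricci-flat, $\operatorname{div}\n_0^2w=\frac34\n\Delta w$. Therefore
\begin{align}
\label{obata}
\operatorname{div}\Big(v^3\n_0^2w(\n w)+\frac14v^3\n H\Big)=v^3\Big(|\n_0^2w|^2+\frac14\Delta H\Big).
\end{align}
Let $r$ be the distance from a base point. At infinity, $w$ is comparable to $r^2$, and elliptic estimates give $\n w=O(r)$ and $\n^2w=O(1)$. So the vector field on the left is $O(r^{-5})$, and the right hand side has integral zero. But $\Delta H$ is a positive multiple of $\p_\rho^2H=(k-2)\tanh\rho/\cosh^2\rho$, which is positive. This is a contradiction.
\end{proof}

\subsection{The limit $k\to\infty$}
Suppose \eqref{veq} has a solution $v_k$ for a sequence $k\to\infty$. The circle orbits have length $2\pi\ell$, where
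\begin{align*}
\ell^2=\frac{s^2(k+s^2)}{k^2(1+s^2)}\leq\lambda^2,\qquad \lambda^2:=\frac{k+s^2}{k^2}.
\end{align*}
By part (1), $\phi=\p_\theta v_k$ is not identically zero. It satisfies $-\Delta\phi=3v_k^2\phi$, is $O(s^{-2})$ at infinity, and has mean zero on each orbit. Wirtinger's inequality gives
\begin{align*}
\int\ell^{-2}\phi^2\leq\int|\n\phi|^2=3\int v_k^2\phi^2.
\end{align*}
So there is a point $y_k$ at which $3\lambda^2v_k^2\geq1$. Replace $g_k$ by $\lambda(y_k)^{-2}g_k$ and $v_k$ by $\lambda(y_k)v_k$. The equation is unchanged, and now
\begin{align}
\label{lower}
v_k(y_k)\geq1/\sqrt3.
\end{align}

After passing to a subsequence, $(X_k,g_k,y_k)$ converges smoothly to one of two pointed manifolds $(N,g_\infty,y_\infty)$. Let $s_k=s(y_k)$.

\smallskip
(a) Suppose $s_k\to\infty$. On sets of bounded distance from $y_k$, we have $s/s_k\to1$ and the orbits have length tending to $2\pi$. The radius of the base sphere tends to infinity, and $|d\eta|=O(k^{-1}+s_k^{-2})$. So $N=\RR^3\times S^1$ with the flat metric.

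\smallskip
(b) Suppose $s_k$ is bounded. Then $k\lambda(y_k)^2\to1$. Multiplying \eqref{gk} by $k$, we see that $N=\RR^2\times\RR^2$, with polar coordinates $(s,\theta)$ on the first factor, and
\begin{align}
g_\infty=(1+s^2)(ds^2+dx_1^2+dx_2^2)+\frac{s^2}{1+s^2}(d\theta+x_1dx_2-x_2dx_1)^2.
\end{align}
Both limits are scalar-flat.

\begin{lemma}
\label{l:liouville}
Every nonnegative solution of $-\Delta v=v^3$ on $N$ is zero.
\end{lemma}

\begin{proof}
Suppose $v>0$, and let $\bar v$ be its average over the circle orbits. By Jensen's inequality, $-\Delta_0\bar v\geq q\bar v^3$ on $\RR^d$. Here $d=3$ and $q=1$ in case (a), while $d=4$ and $q=1+s^2$ in case (b). In both cases, $q\geq c|y|^{2d-6}$ on an open cone.

Since $\bar v$ is positive and superharmonic, $\bar v\geq c|y|^{2-d}$ at infinity. So $q\bar v^3\geq c|y|^{-d}$ far out in the cone, and $q\bar v^3$ is not integrable. Green's formula gives $\bar v(y)\geq c|y|^{2-d}\int_{B_{|y|}}q\bar v^3$, so $|y|^{d-2}\bar v\to\infty$. Hence $|y|^2q\bar v^2\to\infty$ in the cone. But $\bar v$ is a positive supersolution of $-\Delta_0-q\bar v^2$. So on a ball of radius comparable to $|y|$ inside the cone, the infimum of $q\bar v^2$ is at most the first Dirichlet eigenvalue, which is $O(|y|^{-2})$. This is a contradiction.
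\end{proof}

\begin{lemma}
\label{l:noblow}
The functions $v_k$ are locally bounded on $N$.
\end{lemma}

\begin{proof}
Otherwise, Proposition \ref{p:simple} gives an isolated simple blow-up point $x_k\to x\in N$. Since $K=1$ and $\tau=0$, the normalized limit $w$ has $A(w)=0$ by \eqref{balance}.

Let $\psi_k$ be the decaying Green's function of $X_k$ with pole $x_k$. In Green's formula for $v_k$, keep only the integral over $B(x_k,R\e_k)$. Letting $k\to\infty$ and then $R\to\infty$, and using the Harnack inequality in the pole variable, we get $\limsup\psi_k\leq w$ near $x$. So $\psi_k$ converges on $N\setminus\{x\}$ to a positive harmonic function $\psi$ with leading term $r^{-2}$, and $A(\psi)\leq A(w)=0$. The metric $\hat g_k=\psi_k^2g_k$ is the conformal blow-up of $\check X_k$ at a smooth point. By Theorem \ref{t:PMT} and Lemma \ref{l:A}, its mass $m_k$ tends to zero.

We claim that $\hat g=\psi^2g_\infty$ is Ricci-flat. The argument is the mass variation of Schoen-Yau \cite{SY}, with uniform constants. Let $\kappa$ be a symmetric $2$-tensor with compact support in $N\setminus\{x\}$, which we transfer to $X_k$. For the metric $\hat g_k+t\kappa$, with scalar curvature $R_t$, put
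\begin{align*}
I_k(t)=\inf_f\int\Big(|\n f|^2+\frac16R_t(1+f)^2\Big)dV_t,
\end{align*}
where $f$ has compact support in $\check X_k\setminus\{x_k\}$. The ends are uniformly asymptotically flat, and the metrics converge on a connected set joining the end to $\operatorname{supp}\kappa$. So the Hardy and Poincar\'e inequalities give $\int_{\operatorname{supp}\kappa}f^2\leq C\int|\n f|^2$, with $C$ independent of $k$. As $R_t=O(t)$ is supported in $\operatorname{supp}\kappa$, for small $t$ we obtain
\begin{align*}
I_k(t)\geq\frac16\int R_t\,dV_t-Ct^2\geq-\frac t6\int\langle Ric(\hat g_k),\kappa\rangle-C't^2.
\end{align*}
The minimizer $f$ in the completed space gives a scalar-flat metric $(1+f)^2(\hat g_k+t\kappa)$, of mass $m_k-6I_k(t)/\omega$. This is nonnegative by Theorem \ref{t:PMT}. Letting $k\to\infty$, we find $t\int\langle Ric(\hat g),\kappa\rangle\geq-Ct^2$ for small $t$ of both signs. The claim follows.

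In case (a), the claim implies that $\n^2(1/\psi)=c\,g_\infty$ for a constant $c$. Restricting to a closed geodesic orbit gives $c=0$. This is impossible, since $1/\psi\sim r^2$ at $x$.

In case (b), the two coordinate planes through the origin are totally geodesic, with curvatures $4$ and $0$ there. If the Weyl tensor vanished at the origin, their sum would be $R/6=0$. So $W\neq0$ on an open set. We now argue as in \cite{Brinkmann}. Since $\psi^2g_\infty$ is Einstein, its Weyl tensor is divergence-free. By the conformal transformation law, $W(\n\log\psi,\cdot,\cdot,\cdot)$ is therefore a fixed multiple of $\operatorname{div}_{g_\infty}W$. In dimension $4$, $W_{iabc}W_j{}^{abc}=\frac14|W|^2g_{ij}$, so this determines $\n\log\psi$ wherever $W\neq0$.

Translations of the $(x_1,x_2)$-plane lift to isometries of $N$. Let $\gamma$ be one which moves $x$. The metric $(\psi\circ\gamma)^2g_\infty$ is also Ricci-flat, so $\psi\circ\gamma$ is a constant multiple of $\psi$ on an open set. By unique continuation this holds everywhere. This is impossible, because the two functions have different poles.
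\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lebrun}(2)]
By Lemma \ref{l:noblow}, a subsequence of $v_k$ converges to a nonnegative solution on $N$. It is nonzero by \eqref{lower}, which contradicts Lemma \ref{l:liouville}. This proves the first statement.

For $k\geq3$, the singular point has nonzero mass and every smooth point has positive mass. So $K=1$ satisfies Condition \ref{cond}. By Theorem \ref{t:compact}, solutions for a sequence $K_j\to1$ in $C^2$ would subconverge to a solution for $K=1$. This proves the second statement.
\end{proof}

\subsection{Several monopole points}
Let $o_i$ be points of hyperbolic $3$-space with multiplicities $k_i\geq2$, and let $\rho_i$ be the distance from $o_i$. Put
\begin{align}
V=1+\sum_i\frac{k_i}{e^{2\rho_i}-1},\qquad g_V=Vg_H+V^{-1}\eta^2,\qquad d\eta=*dV.
\end{align}
The conformal class of $g_V$ extends to a compact self-dual orbifold with positive conformal Laplacian, having a singular point $q_i$ with group $\ZZ/k_i\ZZ$ over each $o_i$ \cite{LeB91,Via}. We use a representative which equals $g_V$ near these points.

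\begin{proof}[Proof of Corollary \ref{c:monopole}]
On invariant functions, $\cL_{g_V}=-V^{-1}(\Delta_H+1)$. This operator annihilates $1/\sinh\rho_i$, and $g_V/\sinh^2\rho_i$ extends smoothly over the sphere at infinity. The squared distance from $q_i$ is asymptotic to $2k_i\rho_i$. Therefore
\begin{align*}
\psi_{q_i}=\frac{1}{2k_i\sinh\rho_i},\qquad \hat g_{q_i}=\frac{g_V}{4k_i^2\sinh^2\rho_i}.
\end{align*}
Near $o_i$, write $V=b_i+\frac{k_i}{2}\coth\rho_i+O(\rho_i)$ and $r^2=b_i+\frac{k_i}{2}\coth\rho_i$. Up to a relative error $O(\rho_i^2)=O(r^{-4})$, which does not affect the mass,
\begin{align*}
k_i^2\,\hat g_{q_i}=F^{-1}dr^2+r^2(\s_1^2+\s_2^2+F\s_3^2),\qquad F=1-2b_ir^{-2}.
\end{align*}
The leading deviation from the flat metric is the trace-free tensor $2b_ir^{-2}(dr^2-r^2\s_3^2)$, whose divergence has radial component $4b_ir^{-3}$. So $m(q_i)=4b_i/k_i^2$.

For two points of multiplicity $k$ at distance $D$, we have $b_i=1-k+\frac k2\coth D$, and hence
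\begin{align}
\cM(\{q_1,q_2\})=\frac2k
\begin{pmatrix}
\coth D-2+\frac2k&3/\sinh D\\[2pt]
3/\sinh D&\coth D-2+\frac2k
\end{pmatrix}.
\end{align}
In the stated range, the diagonal entries are negative and the largest eigenvalue is positive. So $\cK$ consists of two isolated vertices, and Corollary \ref{c:yamabe} gives degree $1$.
\end{proof}

\end{document}
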